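# A short proof of convergence to periodic orbits in strongly 2-cooperative systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katz, Giordano and Margaliot considered strongly 2-cooperative systems whose unique equilibrium has two unstable eigenvalues. They showed that solutions starting with at most one sign variation converge to periodic orbits. We replace their argument by a half-page proof that uses no Perron–Frobenius theory, spectral gap or Lyapunov function, and needs only a $C^1$ vector field. We also show that a boundary condition left tacit in their statement is necessary. Both proofs end by applying the known Poincaré–Bendixson property of these systems. An appendix proves that property too, up to the boundary of the state space.

## 1. The theorem

For $z\in\mathbb R^n$, let $s^-(z)$ be the number of sign changes in $z$ after its zero entries are deleted. Let $s^+(z)$ be the largest number of sign changes obtainable by assigning signs to the zero entries. Then $s^-\le s^+$, the function $s^-$ is lower semicontinuous, and $s^+$ is upper semicontinuous. Hence

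$$C=\{z: s^-(z)\le1\}\ \text{ is closed},\qquad C^+=\{z\ne0: s^+(z)\le 1\}\subset C\ \text{ is open}.$$

The set $C$ is called $P^2_-$ in [KGM]. Our argument rests on one observation:

$$\text{a vector with two zero coordinates is not in } C^+. \tag{1}$$

To see this for $z\neq0$, start at a nonzero coordinate and work outwards, giving each zero the sign opposite to that of its inner neighbour. Each zero contributes a sign change.

Throughout, $\Omega\subset\mathbb R^n$ is open, bounded and convex, $f$ is $C^1$ near $\overline\Omega$, and $\Omega$ is forward invariant under the flow $\phi_t$ of $\dot x=f(x)$. Limit sets are taken in $\overline\Omega$. The difference $\phi_tp-\phi_tq$ solves

$$\dot z=M_{p,q}(t)z,\qquad M_{p,q}(t)=\int_0^1Df\big(r\phi_tp+(1-r)\phi_tq\big)\,dr. \tag{2}$$

The system is *strongly 2-cooperative* if, for all $p,q\in\Omega$, every solution of (2) with $z(s)\in C\setminus\{0\}$ satisfies $z(t)\in C^+$ for all $t>s$.

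**Theorem.** *Let the system be strongly 2-cooperative. Suppose that $0\in\Omega$ is the only equilibrium in $\Omega$, and that $Df(0)$ has at least two eigenvalues with positive real part, counted with multiplicity. Let $a\in(\Omega\cap C)\setminus\{0\}$. Then*

$$\inf_{t\ge0}|\phi_ta|>0,$$

*and $\phi_ta$ converges to a nontrivial periodic orbit, provided $\omega(a)$ contains no equilibrium lying on $\partial\Omega$.*

This is the main theorem of [KGM], with $C^1$ in place of $C^2$. The final proviso is tacit there, since that paper treats $\omega(a)$ as a subset of $\Omega$. It holds if $\omega(a)\subset\Omega$, and also if $f$ has no zero on $\partial\Omega$. It is plainly necessary for the conclusion, and Section 3 shows that it does not follow from the other hypotheses.

### Previous work

The three-dimensional case is in [KGM3]. The general proof in [KGM] shows that $0\notin\omega(a)$ and then applies the following result of Weiss and Margaliot [WM, Theorem 12], which builds on [MS] and [Sa].

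> **(PB)** In a strongly 2-cooperative system, a compact $\omega$-limit set that contains no equilibrium is a periodic orbit.

All the work in [KGM] goes into showing that $0\notin\omega(a)$. It uses:

- the Fusco–Oliva Perron theorem for cones of rank $k$ [FO];
- a dyadic approximation argument to transfer the resulting splitting from $e^{sA}$ to $A=Df(0)$;
- three Jordan-form cases and a rescaling of coordinates;
- an angular separation lemma;
- a Lyapunov estimate with a second-order Taylor bound.

Sontag's recent notes [So] shorten the construction of the dominant invariant plane. They still use [FO], or the Perron–Frobenius theorem for a compound matrix, and they do not reprove the theorem. I know of no other proof.

### What is new

Section 2 replaces all five ingredients by one inequality, (4) below. It does not construct a dominant plane or locate any invariant subspace relative to the cone.

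Like the original, the proof ends by applying (PB). The appendix derives (PB) from planar theorems and standard facts about minors, so no difficulty is left in that citation. It also covers limit sets that touch $\partial\Omega$, where strong cooperativity is not assumed. When $\omega(a)\subset\Omega$, the reader can quote [WM] and skip it.

## 2. Proof of the theorem

Put $A=Df(0)$ and $x(t)=\phi_ta$. Strong 2-cooperativity for the pair $(a,0)$ gives $x(t)\in C$ for all $t\ge0$. For the pair $(0,0)$ it gives

$$e^{tA}(C\setminus\{0\})\subset C^+\qquad(t>0). \tag{3}$$

**The linear flow expands $C$.** The real unstable subspace of $A$ has dimension at least two, so a matrix whose columns form a basis of it has two independent rows, say $i$ and $j$. The subspace therefore contains vectors $u,w$ with $(u_i,u_j)=(1,0)$ and $(w_i,w_j)=(0,1)$. Define $Ry=y_iu+y_jw$. Then $y-Ry$ always has two zero coordinates, and $\|e^{-tA}R\|\to0$ as $t\to\infty$.

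By (3), the compact set $\{e^Av: v\in C,\ |v|=1\}$ is at a distance $\rho>0$ from the complement of $C^+$. Take a unit vector $v\in C$ and $t>0$, and put $y=e^{(t+1)A}v$. By (1), $y-Ry$ is not in $C^+$. By (3), neither is

$$e^{-tA}(y-Ry)=e^Av-e^{-tA}Ry.$$

Consequently

$$\rho\le|e^{-tA}Ry|\le\|e^{-tA}R\|\,\big|e^{(t+1)A}v\big|. \tag{4}$$

Taking $t$ large, we obtain $T>0$ such that $|e^{TA}v|\ge2|v|$ for all $v\in C$.

**The solution stays away from $0$.** Since $\phi_Tb=e^{TA}b+o(|b|)$, there is $\delta\in(0,|a|]$ such that

$$|\phi_Tb|\ge|b|\qquad\text{for } b\in C,\ |b|\le\delta. \tag{5}$$

Choose $\ell$ with $|f(b)|\le\ell|b|$ on $\Omega$. Then

$$|x(t+s)|\ge e^{-\ell s}|x(t)|\qquad(s,t\ge0). \tag{6}$$

By (6), the bound $|x(t)|\ge\delta e^{-\ell T}$ holds on $[0,T]$. It passes from $t$ to $t+T$, by (5) if $|x(t)|\le\delta$ and by (6) otherwise. So it holds for all $t\ge0$.

Thus the compact set $\omega(a)$ contains no equilibrium in $\Omega$, and by the proviso it contains none on $\partial\Omega$. By (PB) it is a nontrivial periodic orbit, and $x(t)$ converges to it. ∎

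**Remark.** The same proof of the lower bound works for strongly $k$-cooperative systems with at least $k$ unstable eigenvalues and initial points $a\ne0$ with $s^-(a)\le k-1$. One uses $k$ coordinates in place of two.

## 3. The boundary proviso cannot be dropped

Let $\Omega=(-1,1)^3$ and

$$\dot x_i=(1-x_i^2)(Qx)_i,\qquad Q=\begin{pmatrix}2&1&0\\1&2&1\\0&1&2\end{pmatrix}.$$

The faces of the cube are invariant, so $\Omega$ is invariant. For $p,q\in\Omega$, the matrix $M_{p,q}(t)$ is tridiagonal with positive sub- and superdiagonal. Hence the system is strongly 2-cooperative [Sc, WM]. Its only equilibrium in $\Omega$ is $0$, and $Df(0)=Q$ has three positive eigenvalues. However, on $\overline\Omega$,

$$\frac{d}{dt}\,x^\top Qx=2\sum_i(1-x_i^2)(Qx)_i^2$$

is positive except at equilibria. So $\overline\Omega$ contains no nontrivial periodic orbit.

## Appendix. A proof of (PB), up to the boundary

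For $n=2$, (PB) is the classical theorem, so let $n\ge3$. By [WM] (see also [KGM, §2.3]), 2-cooperativity forces $Df$ to have the following sign pattern on $\Omega$, and hence on $\overline\Omega$:

$$m_{ij}\ge0\ \text{ if }|i-j|=1,\qquad m_{1n},m_{n1}\le0,\qquad m_{ij}=0\ \text{ if }1<|i-j|<n-1. \tag{S}$$

The matrices $M_{p,q}(t)$ inherit this pattern. We need no strictness.

**Proposition.** *If $Df$ satisfies (S) on $\overline\Omega$, $a\in\overline\Omega$, and $K=\omega(a)$ contains no equilibrium, then $K$ is a periodic orbit.*

The proof combines known ideas. Sign counting and planar projection come from [MS, FM]. The tridiagonal argument in Step 1 is Smillie's [Sm]. The Lipschitz extension and the final separation argument follow Hirsch's three-dimensional work [H].

We use the following standard results.

* **Minors** ([Sc]; [WM, §2]). Let $\dot\Phi=M(t)\Phi$ with $\Phi(0)$ the identity. The matrix $Y$ of $k\times k$ minors of $\Phi$, indexed by $k$-element sets, solves $\dot Y=M^{[k]}Y$. An off-diagonal entry $M^{[k]}_{IJ}$ vanishes unless $I$ arises from $J$ by replacing one index $j$ by an index $i$. In that case it equals $(-1)^rm_{ij}$, where $r$ counts the elements of $I\cap J$ between $i$ and $j$.
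* **Variation diminishing** ([WM, §2]). Let $\Phi$ be invertible, $z\ne0$ and $s^-(z)<k$. If all $k\times k$ minors of $\Phi$ are nonnegative, then $s^-(\Phi z)<k$. If all are positive, then $s^+(\Phi z)<k$.
* **Planar theory.** Let $g$ be a Lipschitz vector field on $\mathbb R^2$. The limit set of a bounded half-orbit is a periodic orbit if it contains no zero of $g$, and every periodic orbit encloses a zero of $g$. If $h$ is continuous and $h(t)\to0$, then the $\omega$-limit set of a bounded solution of $\dot u=g(u)+h(t)$ either contains a zero of $g$ or is a union of periodic orbits of $g$ (Markus [M]; see also [T]).

Call a matrix function $M(t)$ *connected* if the following digraph is strongly connected: there is an edge $j\to i$ whenever $m_{ij}(t)\neq0$ for arbitrarily large $t$.

**Lemma.** *Let $M(t)$ be continuous. Suppose either that $M$ satisfies (S) and $k$ is even, or that $M$ is tridiagonal with nonnegative off-diagonal entries. Then the $k\times k$ minors of $\Phi(t)$ are nonnegative for $t\ge0$, and once positive they stay positive. If $M$ is connected, they all become positive.*

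*Proof.* In both cases the off-diagonal entries of $M^{[k]}$ are nonnegative. So $Y\ge0$ and positive entries stay positive. If $I$ arises from $J$ by moving one index along an edge $j\to i$, then for every column $H$,

$$\dot Y_{IH}\ge M^{[k]}_{II}Y_{IH}+|m_{ij}|\,Y_{JH}.$$

Hence $Y_{IH}$ becomes positive if $Y_{JH}$ does.

In a strongly connected digraph, such moves lead from any $k$-set to any other. Indeed, to exchange a member $j$ for a nonmember $i$, take a simple path from $j$ to $i$. Move the last member on the path to $i$, then each earlier member in turn to the place just vacated. Since $Y_{HH}(0)=1$, the lemma follows. ∎

*Proof of the Proposition.* Write $x(t)=\phi_ta$, $N^\pm=\lfloor s^\pm/2\rfloor$ and $\pi z=(z_1,z_2)$.

**Step 1: $M_{p,q}$ is connected for all $p,q\in K$.** Take a minimal set $K_0\subset\omega(p)$. Let $G$ be the digraph of the off-diagonal entries of $Df$ that do not vanish identically on $K_0$. These entries are continuous and do not change sign, so every edge of $G$ is an edge for $M_{p,q}$. It suffices to show that $G$ is strongly connected.

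Suppose not. Let $y(t)$ be a solution in $K_0$ and put $z=\dot y\ne0$, so that $\dot z=Df(y)z$. Among the strong components $B$ of $G$ with $z_B\not\equiv0$, choose one that receives no edge from the others. Then

$$\dot z_B=Df(y)_{BB}\,z_B,$$

and this matrix function is connected because $\omega(y(0))=K_0$.

By (S), $B$ is a proper arc of the cycle $1,2,\dots,n,1$. List its coordinates in cyclic order and reverse the signs of any that come after $n$. The matrix becomes tridiagonal with nonnegative off-diagonal entries. By the Lemma and variation diminishing, $s^-(z_B(t))$ decreases to a final value $m$, and $s^+(z_B(t))=m$ for large $t$.

A zero first coordinate would give $s^+>s^-$, so the first coordinate of $z_B$ is eventually nonzero. Thus a coordinate of $y$ is eventually strictly monotone. This contradicts recurrence in $K_0$.

**Step 2: a closed cone on which $\pi$ is bounded below.** By Step 1, the Lemma and compactness, there is $L>0$ such that all even-order minors of $\Phi(L)$ for (2) are positive whenever $p,q\in\overline\Omega$ are near $K$. Replacing $a$ by a later point of its orbit, we may assume this for all $p,q$ in $X=\overline{x([0,\infty))}$. For every nonzero solution $z$ of (2) with $p,q\in X$, variation diminishing gives

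$$N^-(z(t))\text{ is nonincreasing},\qquad N^+(z(t+L))\le N^-(z(t)). \tag{7}$$

For an integer $\nu$, let $Z_\nu$ be the set of values $z(L)$ of all such solutions with

$$N^-(z(0))\le\nu\le N^+(z(2L)).$$

By (7), $N^-=N^+=\nu$ on $Z_\nu$. By semicontinuity the same holds on a neighbourhood of $Z_\nu$. In particular the $Z_\nu$ are disjoint, and only finitely many are nonempty. Each is invariant under nonzero scalars. Each is also closed in $\mathbb R^n\setminus\{0\}$, by compactness of $X$ and semicontinuity. From the definition,

$$N^-(z(t))=\nu\ \text{ for all }t\ge t_0\quad\Longrightarrow\quad z(t)\in Z_\nu\ \text{ for all }t\ge t_0+L. \tag{8}$$

If $z\ne0$ and $\pi z=0$, then $s^+(z)\ge s^-(z)+2$. Hence the closed cone $Z=\{0\}\cup\bigcup_\nu Z_\nu$ meets $\ker\pi$ only at $0$, and so $|z|\le c|\pi z|$ on $Z$ for some $c$.

Call a compact invariant set $S\subset K$ *planar* if $S-S\subset Z$. Then $\pi|_S$ has a Lipschitz inverse, and $\pi\circ f\circ(\pi|_S)^{-1}$ extends to a Lipschitz field $g$ on $\mathbb R^2$. The map $\pi$ conjugates the flow on $S$ to the flow of $g$ on $\pi S$. In particular, $g$ has no zero in $\pi S$.

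**Step 3: for each $p\in K$, $\alpha(p)$ and $\omega(p)$ are periodic orbits.** Fix $\tau>0$. By (7) and (8), $x(t+\tau)-x(t)\in Z$ for large $t$. Passing to limits gives $\phi_\tau q-q\in Z$ for all $q\in K$. Hence the closure of the full orbit of $p$ is planar, and the planar theorem applies.

From now on suppose, for a contradiction, that $K$ is not a single periodic orbit.

**Step 4: there is $\nu$ such that, for every periodic orbit $\gamma\subset K$,**

$$x(t)-\gamma\subset Z_\nu\quad\text{for all large }t. \tag{9}$$

For $r\in\gamma$, let $\nu(r)$ be the final value of $N^-(x(t)-\phi_tr)$. Choose $q\in K\setminus\gamma$ and $t_k\to\infty$ such that $x(t_k)\to q$ and $t_k\to\sigma$ modulo the period of $\gamma$. By (8) and closedness, $q-\phi_\sigma r\in Z_{\nu(r)}$ for every $r\in\gamma$. Since $\gamma$ is connected, $\nu(r)$ is a constant $\nu_\gamma$.

By (8), the open sets $\{r\in\gamma: N^+(x(t)-\phi_tr)\le\nu_\gamma\}$, for $t\ge0$, cover $\gamma$. A finite subcover and (7) give $t_0$ such that $N^-(x(t)-\phi_tr)=\nu_\gamma$ for all $t\ge t_0$ and all $r\in\gamma$. Now (8) yields (9) with $\nu=\nu_\gamma$. Passing to limits,

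$$q-r\in Z_{\nu_\gamma}\qquad(q\in K,\ r\in\gamma,\ q\ne r). \tag{10}$$

Taking $q$ on a second periodic orbit shows that $\nu_\gamma$ does not depend on $\gamma$.

**Step 5: $K$ is planar.** Let $p,q\in K$. Choose sequences of times tending to $\pm\infty$ along which $(\phi_tp,\phi_tq)\to(p^\pm,q^\pm)$. The points $p^\pm$ are periodic by Step 3.

Since $K$ has no equilibria, $\phi_\varepsilon q^\pm\ne p^\pm$ for all small $\varepsilon>0$. By (10), $\phi_\varepsilon q^\pm-p^\pm\in Z_\nu$. Therefore $N^-(\phi_{t+\varepsilon}q-\phi_tp)=\nu$ at arbitrarily large positive and negative times, and so at all times by (7). By (8), $\phi_\varepsilon q-p\in Z_\nu$. Letting $\varepsilon\to0$ gives $q-p\in Z$.

**Step 6: the contradiction.** Let $g$ be the planar field associated with $K$. The continuous function $\pi f-g\circ\pi$ vanishes on $K$, so $u=\pi x$ solves $\dot u=g(u)+h(t)$ with $h(t)\to0$. By Markus's theorem, $\pi K$ is a union of periodic orbits, and hence so is $K$. Since $K$ is connected and is not a single orbit, there are infinitely many of them.

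Their projections are disjoint Jordan curves. Each encloses a zero of $g$, and therefore an open disc of radius $\operatorname{dist}(\pi K,g^{-1}(0))>0$. These discs lie in a bounded set, so three of the curves enclose a common point and are nested.

The path $u(t)$ accumulates on both the inner and the outer curve, so it meets the middle one at arbitrarily large times. This contradicts (9), because $\pi$ does not vanish on $Z_\nu$. ∎
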